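\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathabx}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Factorization of metric measure spaces]{Unique factorization of metric
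measure spaces under arbitrary product rules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A product rule is a commutative, associative operation $\oplus$ on
$[0,\infty)$, with neutral element $0$, that combines any two metrics into a
metric on the Cartesian product. Each rule makes the metric measure spaces into
a commutative semigroup. Evans and Molchanov proved that factorization into
irreducible elements exists and is unique when $\oplus$ is ordinary addition.

We settle both questions for every rule. A finite or countable factorization
always exists. It is unique for all spaces if and only if $a\oplus a>a$ for
all $a>0$, and it is unique for connected spaces whatever the rule. In
particular, unique factorization holds for the $\ell^p$ product exactly when
$p<\infty$. No compactness, curvature or moment condition is imposed.

In the cases where uniqueness is proved, we also show that two product
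decompositions of a space have a common refinement inside that space, apart
from a factor that is a Hilbert space with a Gaussian measure.
\end{abstract}

\maketitle

\section{Introduction}

Finite graphs can be multiplied in several ways. If $G$ and $H$ are connected
graphs with shortest path metrics $r_G$ and $r_H$, then the distance between
$(g',h')$ and $(g'',h'')$ is
\[
r_G(g',g'')+r_H(h',h'')\qquad\text{or}\qquad r_G(g',g'')\vee r_H(h',h''),
\]
according as one forms the Cartesian or the strong product. For either product
a connected finite graph has only one factorization into irreducible graphs
\cite{Sab,DI,McK}, while a disconnected graph may have several.

For metric spaces, finite factorizations under the sum of the metrics are
unique by a theorem of Tardif \cite{Tar}. The Euclidean product has a longer
history. The decomposition theorem of de Rham \cite{dR} was extended to
finite-dimensional geodesic spaces in \cite{FL}, and every complete metric
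space has a canonical maximal Hilbert factor \cite{FLS}. Lytchak \cite{Lyt} has
recently proved that proper metric spaces factor uniquely, and that two
Euclidean decompositions of a complete metric space with no line factor have a
common refinement. His results pass to the $\ell^p$ product for $1\le p\le2$ on
replacing the metric $r$ by $r^{p/2}$, but for $p>2$ this power need not be a
metric. For compact spaces and all $1\le p\le\infty$, Ishiki \cite{Ish} has
established cancellation and uniqueness of roots; he also treats nonhomogeneous
products that have an additive generator. The maximum product of finite spaces
is studied in \cite{FA}.

This paper concerns \emph{metric measure spaces} $\cX=(X,r_X,\mu_X)$, in which
$(X,r_X)$ is complete and separable and $\mu_X$ is a Borel probability measure
with full support. Spaces related by a measure-preserving isometry are
identified. We write $\bM$ for the resulting set and $\cE$ for the one-point
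space. By Gromov's reconstruction theorem \cite{Gro}, $\cX$ is determined by the
law of its \emph{distance matrix} $(r_X(\xi_i,\xi_j))_{i,j}$, where the $\xi_i$
are i.i.d.\ with law $\mu_X$. We give $\bM$ the Gromov--Prohorov topology, in
which convergence means convergence in distribution of distance matrices
\cite[Theorem~5]{GPW}.

\begin{definition}
A \emph{product rule} is a commutative, associative operation $\oplus$ on
$\bR_+=[0,\infty)$ such that $a\oplus0=a$ and such that
\[
(r_Y\oplus r_Z)((y,z),(y',z')):=r_Y(y,y')\oplus r_Z(z,z')
\]
is a metric on $Y\times Z$ for all metric spaces $Y$ and $Z$. The rule is
\emph{strict} if $a\oplus a>a$ for all $a>0$. Given a rule, we set
\[
\cY\boxplus\cZ:=(Y\times Z,\ r_Y\oplus r_Z,\ \mu_Y\otimes\mu_Z).
\]
\end{definition}

The $\ell^p$ rules $(a^p+b^p)^{1/p}$, $1\le p<\infty$, are strict. So are the
rules that come from Mulholland's inequality, such as $\log(e^a+e^b-1)$; see
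\cite{Kaz}. The rules $a\vee b$ and $((a+b)\wedge1)\vee a\vee b$ are not strict.

Evans and Molchanov \cite[Theorem~5.5]{EM} proved that, for the rule $a+b$,
every element of $\bM$ is a finite or countable product of irreducible elements
in exactly one way. They mention the other $\ell^p$ rules and the maximum in
\cite[Remark~1.1]{EM} and leave them aside. Our main result,
Theorem~\ref{T:main}, deals with all product rules.
\begin{itemize}
\item For every rule, every metric measure space is a finite or countable
product of irreducible spaces.
\item This factorization is unique for all spaces if and only if the rule is
strict.
\item For every rule, the factorization of a connected space is unique.
\end{itemize}

For $1<p<2$, and for $p=2$ in the absence of line factors, the refinement step
needed for uniqueness can also be obtained by combining
\cite[Theorem~E]{Lyt} with \cite[Lemma~5.2]{EM}. That route is closed for
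$p\ge2$ in general, because the refinement it would provide does not exist: two
orthonormal bases of the standard Gaussian plane usually have no common
refinement. We show that Gaussian spaces are the only obstruction, and that they
do not affect the list of irreducible factors.

The paper is arranged as follows.

Section~\ref{S:topological} describes product rules near $0$ and collects
compactness properties of the set of factors of a space. In
Section~\ref{S:irreducible} we show that a nontrivial space cannot be cut into
uniformly small factors, and we deduce that factorizations exist.

In Section~\ref{S:splittings} we encode a decomposition by a map
$X\times X\to X$. We then dispose of connected spaces for rules that, like the
maximum, have arbitrarily small positive idempotents. The argument adapts
theorems of Hashimoto \cite{Has} and McKenzie \cite{McK}.

The remaining rules occupy Sections~\ref{S:alternating} and~\ref{S:gaussian}.
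We use the linearization of \cite[Section~3]{Lyt}, which goes back to Schoenberg
\cite{Sch}. The convex functional that is used in \cite{Lyt} to produce a line
factor relies on the triangle inequality for the square root of the additive
kernel, and we do not have that inequality. Instead we show that von Neumann's
alternating projections \cite{vN} converge in $X$ and define a new
decomposition. This reduces the problem to two decompositions in general
position, in the sense of Halmos \cite{Hal}. In that case the space turns out to
be a Hilbert space and the measure to be Gaussian.

The main theorem and its consequences are in Section~\ref{S:arithmetic}. For the
reader's convenience, Section~\ref{S:posets} contains a proof of Hashimoto's
theorem.

\section{Topological and order properties}
\label{S:topological}

Fix a product rule $\oplus$. Let $e\in[0,\infty]$ be the infimum of the positive
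\emph{idempotents}, that is, of the $a>0$ with $a\oplus a=a$. Thus the rule is
strict exactly when $e=\infty$.

\begin{lemma}\label{L:rule}
\begin{itemize}
\item[a)] The operation $\oplus$ is nondecreasing in each variable, and
\[
a\vee b\le a\oplus b\le a+b,\qquad |a\oplus b-a'\oplus b|\le|a-a'|.
\]
\item[b)] If $e>0$, there are $L\in(0,\infty]$ and an increasing homeomorphism
$\phi:[0,e]\to[0,L]$ such that
\begin{equation}\label{E:generator}
\phi(a\oplus b)=(\phi(a)+\phi(b))\wedge L,\qquad 0\le a,b\le e.
\end{equation}
If $e=\infty$, then $L=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ are the side lengths of two possibly
degenerate triangles, then so is $(a_i\oplus b_i)_{i=1}^3$. The triples
$(a,a',|a-a'|)$ and $(b,b,0)$ give the Lipschitz bound, and hence
$a\oplus b\le a+b$. The triples $(a,a,2a)$ and $(b,b,0)$ give
$a\le a\oplus b$. If $a\le a'$, then $a'=a\oplus t$ for some $t$ by the
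intermediate value theorem, so $a'\oplus b=(a\oplus b)\oplus t\ge a\oplus b$.

(b) Put $a\oplus\infty=\infty$. By (a), $\oplus$ restricts to a continuous,
nondecreasing, commutative and associative operation on $[0,e]$ with neutral
element $0$ and with no idempotent in $(0,e)$. Every such operation has the form
\eqref{E:generator}. This is the representation theorem for continuous
Archimedean triangular conorms \cite{MS,Lin}; see \cite[Section~5.1]{KMP}. If
$e=\infty$ and $L<\infty$, then $a\oplus a=\infty$ for some finite $a$, which is
impossible.
\end{proof}

By part (a), $\cY\boxplus\cZ$ belongs to $\bM$, and the projections onto $Y$ and
$Z$ are $1$-Lipschitz. We write $\cY\le\cX$, and call $\cY$ a \emph{factor} of
$\cX$, if $\cX=\cY\boxplus\cZ$ for some $\cZ$. The product of an infinite
sequence is the limit of its partial products, when that limit exists. With
$\xi,\xi'$ independent and of law $\mu_X$, set
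\[
R(\cX):=\bE[r_X(\xi,\xi')\wedge1].
\]
The function $R$ is continuous, and $\cX_n\to\cE$ if and only if
$R(\cX_n)\to0$. Parts (a) and (b) of the next result are proved as in
\cite[Section~2]{EM}.

\begin{lemma}\label{L:order}
\begin{itemize}
\item[a)] The operation $\boxplus$ is continuous.
\item[b)] The factors of the members of a compact subset of $\bM$ form a compact
set.
\item[c)] If $\cZ\ne\cE$, then $R(\cY\boxplus\cZ)>R(\cY)$.
\item[d)] Given $\cX$ and $\epsilon>0$, there is a finite upper bound on those
$n$ for which $\cY_1\boxplus\cdots\boxplus\cY_n\le\cX$ for some spaces with
$R(\cY_k)\ge\epsilon$, $1\le k\le n$.
\item[e)] If $\cS_n:=\cX_1\boxplus\cdots\boxplus\cX_n$ converges to $\cX$, then
$\cX=\cS_n\boxplus\cT_n$ for some $\cT_n\to\cE$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The distance matrix of a product is obtained by applying the continuous
operation $\oplus$ entrywise to two independent distance matrices.

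(b) By \cite[Theorem~2]{GPW}, a subset of $\bM$ is precompact if and only if
the laws of $r_X(\xi,\xi')$ are tight and, for each $\epsilon>0$, there is
$\delta>0$ with $\mu_X\{x:\mu_X(B(x,\epsilon))\le\delta\}\le\epsilon$ for all
its members. Both conditions pass to images under $1$-Lipschitz,
measure-preserving maps. The set of factors is therefore precompact. It is closed
by (a), since the complementary factors lie in the same precompact set.

(c) and (d). Put $F_\cX(t):=\bP\{r_X(\xi,\xi')\le t\}$. Then $F_\cX(t)>0$ for
$t>0$, $R(\cX)=\int_0^1(1-F_\cX(t))\,dt$, and
$F_{\cY\boxplus\cZ}\le F_\cY F_\cZ$. If $\cZ\ne\cE$, then $F_\cZ(t)<1$ for small
$t$, which gives (c). If $R(\cY_k)\ge\epsilon$, then
$F_{\cY_k}(\epsilon/2)\le1-\epsilon/2$. In the situation of (d) we therefore
have $(1-\epsilon/2)^n\ge F_\cX(\epsilon/2)>0$.

(e) By (b), the spaces $\cX_{n+1}\boxplus\cdots\boxplus\cX_m$ have a
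subsequential limit $\cT_n$ as $m\to\infty$, and $\cX=\cS_n\boxplus\cT_n$ by
(a). The sequence $(\cT_n)$ is precompact, and each of its limit points $\cT$
satisfies $\cX=\cX\boxplus\cT$. Hence $\cT=\cE$ by (c).
\end{proof}

\section{Irreducibility and infinite divisibility}
\label{S:irreducible}

\begin{definition}
A space $\cX\ne\cE$ is \emph{irreducible} if $\cX=\cY\boxplus\cZ$ implies that
$\cY=\cE$ or $\cZ=\cE$.
\end{definition}

The following result implies that $\cE$ is the only infinitely divisible element
of $\bM$. For the rule $a+b$, this consequence is proved in
\cite[Section~4]{EM}.

\begin{proposition}\label{P:null}
Suppose that for every $n$ there is a finite factorization
$\cX=\bigboxplus_k\cY_{nk}$, and that $\max_kR(\cY_{nk})\to0$. Then $\cX=\cE$.
\end{proposition}

\begin{proof}
Identify $X$ with the $n$th product, and let $r_{nk}(x,x')$ be the distance
between the $k$th coordinates of $x$ and $x'$. If $r_{nk}(x,x')\ge3\delta$ with
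$0<\delta\le1$, then
\[
R(\cY_{nk})\ge\delta\,\mu_X(B(x,\delta))\,\mu_X(B(x',\delta)).
\]
The right-hand side is positive and does not depend on $n$ or $k$. Consequently
$\max_kr_{nk}(x,x')\to0$ for all $x,x'\in X$.

Put $S:=r_X(\xi,\xi')$ and $S_{nk}:=r_{nk}(\xi,\xi')$. For each $n$ the $S_{nk}$
are independent and $S=\bigoplus_kS_{nk}$. If $a>0$ is an idempotent, then
$\max_kS_{nk}\le a$ implies $S\le a$. This proves that $S=0$ when $e=0$.

Suppose that $e>0$. Choose $\delta_n\to0$ in $(0,e)$ with
$\bP\{\max_kS_{nk}>\delta_n\}\to0$, and set
\[
T_n:=\sum_k\phi(S_{nk}\wedge\delta_n),\qquad m_n:=\bE[T_n].
\]
The variance of $T_n$ is at most $\phi(\delta_n)m_n$. Along a subsequence on
which $m_n\to m\in[0,\infty]$, Chebyshev's inequality shows that $T_n\to m$ in
probability. By \eqref{E:generator}, $\phi(S\wedge e)=T_n\wedge L$ with
probability tending to one. Thus $S\wedge e$ is almost surely constant. Since
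$\bP\{S\le t\}>0$ for all $t>0$, the constant is $0$.
\end{proof}

\begin{proposition}\label{P:exist}
Every $\cX\in\bM\setminus\{\cE\}$ is the product of a finite or infinite
sequence of irreducible spaces.
\end{proposition}

\begin{proof}
We follow the pattern of Khinchin's factorization theorem. First we show that a
space $\cX$ with no irreducible factor is trivial. Fix $\epsilon>0$. If
$R(\cX)\ge\epsilon$, use Lemma~\ref{L:order}(b) to choose a factor $\cY$ that
minimizes $R$ subject to $R(\cY)\ge\epsilon$. It is a product of two nontrivial
spaces, and on each of these $R<\epsilon$ by Lemma~\ref{L:order}(c) and
minimality. Repeat the construction with a factor complementary to $\cY$. By
Lemma~\ref{L:order}(d) the process stops, and it leaves $\cX$ expressed as a
finite product of spaces on which $R<\epsilon$. Proposition~\ref{P:null} gives
$\cX=\cE$.

Now take any $\cX\ne\cE$ and put $\cT_0:=\cX$. As long as $\cT_{n-1}\ne\cE$,
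write $\cT_{n-1}=\cX_n\boxplus\cT_n$, where $\cX_n$ is irreducible and
$R(\cX_n)$ is at least half the supremum of $R$ over the irreducible factors of
$\cT_{n-1}$. If the process stops we are done. Otherwise $R(\cX_n)\to0$ by
Lemma~\ref{L:order}(d). By Lemma~\ref{L:order}(b), the sequence $(\cT_n)$ is
precompact and each of its limit points is a factor of every $\cT_n$. Such a
limit point has no irreducible factor, so it is trivial. Hence $\cT_n\to\cE$.
Since $|a\oplus b-a|\le b$, a comparison of distance matrices shows that
$\cX_1\boxplus\cdots\boxplus\cX_n\to\cX$.
\end{proof}

\section{Splittings}
\label{S:splittings}

In this section and the next two we fix a representative $(X,r,\mu)$ of $\cX$.
The following way of recording a decomposition is standard in universal algebra
\cite{CJT}.

\begin{definition}
An identification of $X$ with $\cY\boxplus\cZ$ determines a map
\[
f:X\times X\to X,\qquad f((y,z),(y',z')):=(y,z'),
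\]
which we call a \emph{splitting} with \emph{first factor} $\cY$ and \emph{second
factor} $\cZ$. We refer to $y$ and $z$ as the first and second $f$-coordinates
of $(y,z)$. The opposite splitting is $\bar f(x,x'):=f(x',x)$. The
\emph{projection with base point} $b$ is the $1$-Lipschitz map
$f_b:=f(\cdot,b)$.
\end{definition}

\begin{lemma}\label{L:splitting}
Fix $o\in X$. A map $f:X\times X\to X$ is a splitting if and only if
\begin{itemize}
\item[(S1)] $f(x,x)=x$ and $f(f(x,y),z)=f(x,z)=f(x,f(y,z))$;
\item[(S2)] $r(x,y)=r(f_ox,f_oy)\oplus r(\bar f_ox,\bar f_oy)$;
\item[(S3)] $f_o\xi$ and $\bar f_o\xi$ are independent when $\xi$ has law $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Necessity is clear. By (S1), $x\mapsto(f_ox,\bar f_ox)$ is a bijection from $X$
to $f_oX\times\bar f_oX$ with inverse $f$, and it carries $f$ to the required
form. By (S2) it is an isometry and the two retracts are closed. By (S3) it
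carries $\mu$ to a product measure.
\end{proof}

\begin{definition}
Two splittings $f$ and $g$ \emph{commute} if
\begin{equation}\label{E:commute}
f(g(x_1,x_2),g(x_3,x_4))=g(f(x_1,x_3),f(x_2,x_4))
\end{equation}
for all $x_1,x_2,x_3,x_4\in X$.
\end{definition}

In $f$-coordinates, \eqref{E:commute} says exactly that $g$ acts coordinatewise:
\[
g((y,z),(y',z'))=(g^Y(y,y'),g^Z(z,z')).
\]
The maps $g^Y$ and $g^Z$ then inherit (S1)--(S3) from $g$; for (S2), restrict to
the fibers through $o$. They are therefore splittings of $\cY$ and $\cZ$. The
first factor of $g$ is the product of their first factors, and likewise for the
second. Thus commuting splittings have a common refinement into four factors.

\begin{proposition}\label{P:ezero}
If $e=0$ and $X$ is connected, then any two splittings of $X$ commute.
\end{proposition}

\begin{proof}
Let $\epsilon>0$ be an idempotent, so that $a\oplus b\le\epsilon$ if and only if
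$a\vee b\le\epsilon$. For a nonempty $S\subseteq X$, put
\[
S^\circ:=\{x\in X:r(x,s)\le\epsilon\text{ for all }s\in S\}.
\]
Let $\Lambda(X)$ be the family of nonempty sets of this form, ordered by
inclusion. Each member lies in some $\{x\}^\circ$. If $r(x,x')\le\epsilon$, then
$\{x,x'\}^\circ$ is a member that lies in both $\{x\}^\circ$ and
$\{x'\}^\circ$. Since $X$ is connected, so is the comparability graph of
$\Lambda(X)$.

Let $f$ identify $X$ with $Y\times Z$. Then
$S^\circ=S_Y^\circ\times S_Z^\circ$, where $S_Y$ and $S_Z$ are the projections
of $S$. Hence $\Lambda(X)$ is the direct product of the ordered sets
$\Lambda(Y)$ and $\Lambda(Z)$. The map associated with this product sends
$(\{x\}^\circ,\{x'\}^\circ)$ to $\{f(x,x')\}^\circ$. The same holds for any
other splitting $g$. By Lemma~\ref{L:Hashimoto}, the two sides $u$ and $v$ of
\eqref{E:commute} satisfy $\{u\}^\circ=\{v\}^\circ$, and so
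$r(u,v)\le\epsilon$. As $e=0$, we can let $\epsilon\to0$.
\end{proof}

\section{Alternating projections}
\label{S:alternating}

Throughout this section and the next we assume that $e>0$. Two points are
\emph{close} if their distance is less than $e/8$. A space is \emph{chained} if
any two of its points are joined by a finite sequence in which consecutive
points are close. Connected spaces are chained, and so are $1$-Lipschitz images
of chained spaces. We assume that $X$ is chained and fix two splittings $f$
and $g$.

For a strict rule we have $e=\infty$, so any two points are close and every
space is chained. A reader interested only in that case may ignore all the
restrictions on distances below.

Put $c(x,x'):=\phi(r(x,x')\wedge e)$, and use the same notation in the factors.
By \eqref{E:generator}, in the coordinates of any splitting,
\begin{equation}\label{E:additive}
c((y,z),(y',z'))=c(y,y')+c(z,z')\quad\text{if }r((y,z),(y',z'))<e.
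\end{equation}

We first recall the linearization of \cite[Section~3]{Lyt}, which does not
need a triangle inequality. Let $S$ be either $X$ or an open ball with center
$o$, and let $\kappa:S\times S\to\bR_+$ be continuous and symmetric and vanish
exactly on the diagonal. Say that $\kappa$ is \emph{additive} for $f$ if
\[
\kappa(x,y)=\kappa(f_ox,f_oy)+\kappa(\bar f_ox,\bar f_oy),\qquad x,y\in S.
\]
Define
\[
k_x(y):=\tfrac12\bigl(\kappa(x,o)+\kappa(y,o)-\kappa(x,y)\bigr),
\]
and let $V$ be the real vector space of functions on $S$ spanned by the $k_x$.

\begin{lemma}\label{L:linear}
There is a nondegenerate symmetric bilinear form $\beta$ on $V$ with
$\beta(v,k_x)=v(x)$. The quadratic form $q(v):=\beta(v,v)$ satisfies
$q(k_x-k_y)=\kappa(x,y)$. If $\kappa$ is additive for $f$, then
$Pv:=v\circ f_o$ is a self-adjoint idempotent on $V$, and with $\bar P:=I-P$ we
have $Pk_x=k_{f_ox}$ and $\bar Pk_x=k_{\bar f_ox}$.
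\end{lemma}

\begin{proof}
The form is well defined and symmetric because $k_x(y)=k_y(x)$, and the formula
$\beta(v,k_x)=v(x)$ shows that it is nondegenerate. The formula for $q$ is
immediate. Additivity gives
$k_x(y)=k_{f_ox}(f_oy)+k_{\bar f_ox}(\bar f_oy)$. Replacing $x$ or $y$ by its
projection shows that $k_{f_ox}(y)=k_{f_ox}(f_oy)=k_x(f_oy)$, and likewise for
$\bar f$. The remaining claims follow.
\end{proof}

We identify $x\in S$ with $k_x\in V$, so that $o=0$, and we write $Q$ and
$\bar Q$ for the operators that come from $g$. By \eqref{E:additive}, the lemma
applies to both $f$ and $g$ when $\kappa=c$ and $S=B(o,e/2)$.

\begin{lemma}\label{L:local}
If $r(a,o)<e/2$, then the alternating sequence
\[
a_0=a,\quad a_1=g_oa_0,\quad a_2=f_oa_1,\quad a_3=g_oa_2,\quad\ldots
\]
converges. Its limit is $o$ if $f_oa=o$ or $g_oa=o$.
\end{lemma}

\begin{proof}
The numbers $s_j:=c(a_j,o)$ are nonnegative and nonincreasing. Let $U_m$ be the
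alternating product $QPQ\cdots Q$ with $2m-1$ terms. Since $P$ and $Q$ are
self-adjoint idempotents, for $i,j\ge1$ and $m=\lceil(i+j)/2\rceil$ we have
$\beta(a_i,a_j)=\beta(a,U_ma)=s_m$. Therefore
\[
c(a_i,a_j)=s_i+s_j-2s_{\lceil(i+j)/2\rceil}\to0\quad\text{as }i,j\to\infty,
\]
and the sequence is Cauchy. Its limit $z$ lies in $B(o,e/2)$ and is fixed by $P$
and $Q$. Hence $\beta(a_j,z)=\beta(a,z)$ for all $j$, and in the limit
\[
c(z,o)=\beta(a,z)=\beta(Pa,z)=\beta(Qa,z).
\]
This proves the last claim.
\end{proof}

A \emph{word} is a composition of finitely many projections, each belonging to
one of $f,\bar f,g,\bar g$ and each with its own base point. For a quadruple
$(x_1,x_2,x_3,x_4)$, write
\[
\Delta(w):=c(w,x_1)-c(w,x_2)-c(w,x_3)+c(w,x_4).
\]
We call the quadruple a \emph{parallelogram} if its diameter is less than $e/4$
and $\Delta$ is constant on $B(x_1,e/2)$. A \emph{rectangle} for a splitting is
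a quadruple with coordinates $(y,z),(y',z),(y,z'),(y',z')$. It is \emph{small}
if $y,y'$ are close and $z,z'$ are close. By \eqref{E:additive}, a small
rectangle is a parallelogram on which the constant value of $\Delta$ is $0$.

\begin{lemma}\label{L:base}
\begin{itemize}
\item[a)] Words map parallelograms to parallelograms.
\item[b)] If $x$ and $x'$ are close and $W$ is a word, then $r(Wx,Wx')$ does not
depend on the base points used in $W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It is enough to consider one projection $f_b$. Write $x_i=(y_i,z_i)$. By
\eqref{E:additive}, $\Delta(y,z)=\Delta^Y(y)+\Delta^Z(z)$ on $B(x_1,e/2)$, where
$\Delta^Y$ and $\Delta^Z$ are formed from $(y_i)$ and $(z_i)$. Taking $z=z_1$
shows that $\Delta^Y$ is constant on $B(y_1,e/2)$. The points $f_bx_i$ have a
common second coordinate, so their alternating sum equals $\Delta^Y(y)$ for
$(y,z)\in B(f_bx_1,e/2)$.

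(b) As $X$ is chained, it suffices to compare $W$ with a word $W'$ in which one
base point has been replaced by a close point. Just after the altered
projection, the images of $x$ and $x'$ under the two words form a small
rectangle. By (a), $(x_1,x_2,x_3,x_4):=(Wx,Wx',W'x,W'x')$ is a parallelogram.
Hence
\[
0=\Delta(x_1)-\Delta(x_2)+\Delta(x_3)-\Delta(x_4)=2c(x_3,x_4)-2c(x_1,x_2).
\qedhere
\]
\end{proof}

Let $F(b)$ be the set of points that have the same second $f$-coordinate and the
same second $g$-coordinate as $b$. Equivalently, $F(b)$ is the set of common
fixed points of $f_b$ and $g_b$. These sets partition $X$.

\begin{proposition}\label{P:meet}
For all $a,b\in X$, the sequence $a,g_ba,f_bg_ba,\ldots$ converges to a point
$h(a,b)$, and $h$ is a splitting. The sets $F(b)$ are the fibers on which the
second $h$-coordinate is constant. In $h$-coordinates,
\begin{equation}\label{E:form}
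\begin{split}
f((u,v),(u',v'))&=(u,f'(v,v')),\\
g((u,v),(u',v'))&=(u,g'(v,v')),
\end{split}
\end{equation}
where $f'$ and $g'$ are splittings of the second factor of $h$.
\end{proposition}

\begin{proof}
\emph{Step 1: convergence.} Fix $b$. The sequence converges for $a=b$. Suppose
that it converges to $z$ for some $a$, and let $a'$ be close to $a$. Then
$z\in F(b)$, so $f_z=f_b$ and $g_z=g_b$. The sequence started at $a'$ eventually
enters $B(z,e/2)$, and it converges by Lemma~\ref{L:local} with $o=z$. Since $X$
is chained, $h$ is defined everywhere. The map $h_b=h(\cdot,b)$ is a
$1$-Lipschitz retraction onto $F(b)$ and depends only on $F(b)$. In particular,
$h(x,x)=x$ and $h(x,h(y,z))=h(x,z)$.

\emph{Step 2: property {\rm(S1)}.} We claim that
\begin{equation}\label{E:absorb}
h_d\circ f_b=h_d=h_d\circ g_b,\qquad b,d\in X.
\end{equation}
The points $x$ and $f_bx$ have the same first $f$-coordinate, and the second
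factor of $f$ is chained. For the first equality it therefore suffices to show
that $h_dx=h_dx'$ when $x$ and $x'$ are close and have the same first
$f$-coordinate. By Lemma~\ref{L:base}(b), $r(h_dx,h_dx')=r(x,h_xx')$. This is
$0$ by Lemma~\ref{L:local}, since $f_xx'=x$. The same argument applies to $g$.

Iterating \eqref{E:absorb} and passing to the limit gives $h_d\circ h_b=h_d$,
which completes (S1). Fix $o\in X$. The coordinates $(h_ox,\bar h_ox)$ now
identify $X$, as a set, with a product. Since $\bar h_ox\in F(x)$ depends only
on $F(x)$, the fibers of the second coordinate are the sets $F(b)$.

\emph{Step 3: the form of $f$ and $g$.} By \eqref{E:absorb}, the points $f(x,y)$
and $x$ have the same first $h$-coordinate. We must show that $F(f(x,y))$ depends
only on $F(x)$ and $F(y)$. For $y$ this is clear. For $x$, note that
$F(x)=h_xX$ is chained, so it suffices to compare $x$ with a close point
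$x'\in F(x)$. The points $f_yx$ and $f_yx'$ have the same second $f$-coordinate.
They also have the same second $g$-coordinate, because Lemma~\ref{L:base}(b)
gives
\[
r(\bar g_yf_yx,\bar g_yf_yx')=r(\bar g_xf_xx,\bar g_xf_xx')=r(x,\bar g_xx')=0.
\]
The argument for $g$ is the same. Thus \eqref{E:form} holds for some maps $f'$
and $g'$.

\emph{Step 4: property {\rm(S2)}.} Put $T:=f_og_o$. Repeated use of (S2) for $g$
and $f$ gives $r(x,x')=r(T^nx,T^nx')\oplus\rho_n(x,x')$, where
\[
\rho_n(x,x'):=\bigoplus_{j<n}\bigl[r(\bar g_oT^jx,\bar g_oT^jx')\oplus
r(\bar f_og_oT^jx,\bar f_og_oT^jx')\bigr].
\]
By \eqref{E:form}, $\rho_n(x,x')=\rho_n(y,y')$ for $y:=\bar h_ox$ and
$y':=\bar h_ox'$. Both $T^ny$ and $T^ny'$ tend to $o$, so the same identity for
$y,y'$ shows that $\rho_n(y,y')\to r(y,y')$. Letting $n\to\infty$ gives
$r(x,x')=r(h_ox,h_ox')\oplus r(y,y')$.

\emph{Step 5: property {\rm(S3)}.} Let $\xi$ have law $\mu$. Let $W_n$ be the
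word $T^n$ with its $2n$ base points replaced by independent random points of
law $\mu$, independent of $\xi$. Each projection resamples one of two
independent coordinates, so $W_n\xi$ has law $\mu$. By \eqref{E:form}, the first
$h$-coordinate of $W_nh_o\xi$ is a function of $\xi$ and the second is a function
of the base points. Hence these two coordinates are independent.

By Step 4, the points $\xi$ and $h_o\xi$ can be joined by a chain of close points
that all have the same first $h$-coordinate. For consecutive points $x,x'$ of
this chain, Lemma~\ref{L:base}(b) gives
\[
r(W_nx,W_nx')=r(T^nx,T^nx')\to r(h_ox,h_ox')=0.
\]
Therefore $r(W_n\xi,W_nh_o\xi)\to0$ almost surely. So $\mu$ is a weak limit of
product measures in $h$-coordinates, and it is itself a product measure.

Thus $h$ is a splitting. By \eqref{E:form} it commutes with $f$ and $g$, and so
$f'$ and $g'$ are splittings.
\end{proof}

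\begin{definition}
The pair $(f,g)$ is \emph{separating} if $F(b)=\{b\}$ for all $b$. It is in
\emph{general position} if each of $(f,g)$, $(f,\bar g)$, $(\bar f,g)$,
$(\bar f,\bar g)$ is separating.
\end{definition}

For a separating pair, every alternating sequence converges to its base point.

\begin{corollary}\label{C:five}
There is an identification
\[
\cX=\cX_{11}\boxplus\cX_{10}\boxplus\cX_{01}\boxplus\cX_{00}\boxplus\cX_*
\]
in which $f$ and $g$ act coordinatewise, as follows. On $\cX_{ij}$ the map $f$
returns its first argument if $i=1$ and its second if $i=0$, and $g$ does the
same according to $j$. On $\cX_*$ the two splittings are in general position.
\end{corollary}

\begin{proof}
Let $\cX_{11}$ be the first factor of $h$ in Proposition~\ref{P:meet}. The pair
$(f',g')$ on the second factor is separating, by the description of the sets
$F(b)$. Apply the proposition to $(f',\bar g')$ on that factor, and then in turn
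to the two remaining pairs. A separating pair stays separating on any factor on
which both of its members act coordinatewise, so all four pairs are separating
on the last factor.
\end{proof}

\section{Gaussian factors}
\label{S:gaussian}

We keep the assumptions of Section~\ref{S:alternating} and suppose in addition
that $f$ and $g$ are in general position. Put $\theta(t):=\phi^{-1}(t\wedge L)$.

In any of the linearizations of Lemma~\ref{L:linear}, set
\[
A:=I-(P-Q)^2,\qquad N:=PQ-QP.
\]
Direct expansion shows that $A$ commutes with $P$ and $Q$, that
$A(I-A)=-N^2$, and that
\begin{equation}\label{E:A}
KK'K=\begin{cases}AK,&\{K,K'\}=\{P,Q\}\text{ or }\{\bar P,\bar Q\},\\
(I-A)K,&\{K,K'\}=\{P,\bar Q\}\text{ or }\{\bar P,Q\}.\end{cases}
\end{equation}

The next lemma is needed only when $e<\infty$. For a strict rule one takes
$\kappa=c$.

\begin{lemma}\label{L:kernel}
There is a continuous symmetric function $\kappa:X\times X\to\bR_+$ that is
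additive for $f$ and for $g$ and satisfies $r=\theta\circ\kappa$.
\end{lemma}

\begin{proof}
Let $\Omega_n$ be the set of the $2^n$ words of length $n$, based at $o$, whose
projections belong alternately to $\{g,\bar g\}$ and $\{f,\bar f\}$, starting
with the former. By (S2),
\begin{equation}\label{E:leaves}
r(x,x')=\bigoplus_{W\in\Omega_n}r(Wx,Wx').
\end{equation}

We claim that the nonincreasing sequence
$M_n(x,x'):=\max_{W\in\Omega_n}r(Wx,Wx')$ tends to $0$. By the triangle
inequality we may assume that $x$ and $x'$ are close, and then by
Lemma~\ref{L:base}(b) that $o=x$. Linearize $c$ on $B(o,e/2)$ and write
$W=K_n\cdots K_1$. By \eqref{E:A},
\[
c(Wx',o)=\beta(x',K_1\cdots K_n\cdots K_1x')=\beta(x',A^j(I-A)^lK_1x'),
\]
where $j$ and $l$ count the pairs $\{K_i,K_{i+1}\}$ of the two kinds in
\eqref{E:A}. The value depends only on $K_1$, $j$ and $l$. We may therefore
replace $W$ by a word that begins by alternating between two fixed projections
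for at least $n/2$ steps. The four alternating sequences started at $x'$ converge
to $o$, and further projections do not increase the distance to $o$. This proves
the claim.

Define
\[
\kappa(x,x'):=\sum_{W\in\Omega_n}c(Wx,Wx')
\]
for any $n$ with $M_n(x,x')<e$. By \eqref{E:additive} the sum does not depend on
$n$, and $\kappa=c$ wherever $r<e$. The same $n$ serves in a neighborhood of
$(x,x')$, so $\kappa$ is continuous. From \eqref{E:leaves} and
\eqref{E:generator} we get $r=\theta\circ\kappa$.

Let $(x_i)$ be a small rectangle for $f$ or $g$, let $w\in X$, and choose $n$
with $M_n(w,x_1)<e/2$. For $W\in\Omega_n$, the quadruple $(Wx_i)$ is a
parallelogram, so its function $\Delta$ has the same value at $Ww$ as at
$Wx_1$. Summing over $W$ gives
\[
\kappa(w,x_1)-\kappa(w,x_2)-\kappa(w,x_3)+\kappa(w,x_4)
=-c(x_1,x_2)-c(x_1,x_3)+c(x_1,x_4)=0.
\]
Both factors are chained, so by telescoping the left-hand side vanishes for
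every rectangle. Write $\kappa_{ij}:=\kappa(x_i,x_j)$ and let $w$ run through the
four corners. We obtain
\[
\kappa_{14}=\kappa_{12}+\kappa_{13}=\kappa_{34}+\kappa_{24},\qquad
\kappa_{23}=\kappa_{12}+\kappa_{24}=\kappa_{34}+\kappa_{13}.
\]
Hence $\kappa_{12}=\kappa_{34}$ and $\kappa_{13}=\kappa_{24}$. Thus $\kappa$ is
the sum of a function of the two first coordinates and a function of the two
second coordinates, each vanishing on the diagonal. This is additivity.
\end{proof}

From now on we apply Lemma~\ref{L:linear} with this $\kappa$ and $S=X$. Then
$X\subseteq V$ and
\[
f(x,y)=Px+\bar Py,\qquad g(x,y)=Qx+\bar Qy.
\]
The metric $r$ and the kernel $\kappa$ have the same Cauchy sequences and the
same convergent sequences.

\begin{lemma}\label{L:Hilbert}
We have $X=V$, and $\beta$ makes $V$ into a Hilbert space in which $N$ has dense
range.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of $v\in V$ such that $x+v\in X$ and $x-v\in X$ for all
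$x\in X$. It is an additive group contained in $X$. It is invariant under $P$,
because $x\pm Pv=f(x\pm v,x)$, and likewise under $Q$. It is also closed in $X$.
Indeed, if $v_n\in\Gamma$ converges to $v\in X$, then $(x\pm v_n)$ is a Cauchy
sequence in $X$, and its limit is $x\pm v$ because convergence in $X$ implies
pointwise convergence of the functions $k$.

For $x,a,b\in X$ we have
\[
f\bigl(g(f(x,a),f(x,b)),x\bigr)=x+PQ\bar P(a-b).
\]
Hence $PQ\bar PX\subseteq\Gamma$, and similarly $\bar PQPX\subseteq\Gamma$. Since
$N=PQ\bar P-\bar PQP$, it follows that $NX\subseteq\Gamma$, and so
$A(I-A)X\subseteq\Gamma$. The polynomial $1-t^n-(1-t)^n$ is divisible by
$t(1-t)$ in $\mathbb Z[t]$. Therefore
\[
\gamma_n:=x-A^nx-(I-A)^nx\in\Gamma,\qquad x\in X,\ n\ge1.
\]
By \eqref{E:A},
\[
\begin{split}
A^nx&=f\bigl((PQ)^nPx,\ (\bar P\bar Q)^n\bar Px\bigr),\\
(I-A)^nx&=f\bigl((P\bar Q)^nPx,\ (\bar PQ)^n\bar Px\bigr).
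\end{split}
\]
These points lie in $X$, and they tend to $o$ by general position. For
$y,z\in X$ we have $q(y+z)=2q(y)+2q(z)-\kappa(y,z)\le2q(y)+2q(z)$. Thus
$\kappa(x,\gamma_n)\to0$, and we conclude that $X=\Gamma$.

Since $X$ is a group on which $q\ge0$, the form $q$ is nonnegative on rational,
and hence on real, linear combinations of elements of $X$. Being nondegenerate,
it is positive definite on $V$. Let $H$ be the Hilbert space completion of $V$.
Then $X$ is a closed subgroup of $H$, the operators $P$ and $Q$ extend to
orthogonal projections, and $0\le A\le I$. Both $A^n$ and $(I-A)^n$ tend
strongly to $0$, so neither $1$ nor $0$ is an eigenvalue of $A$.

Given $\lambda\in\bR$, consider Kantorovich's integer version of the Bernstein
polynomials,
\[
p_n(t):=\sum_{j=0}^n\left\lfloor\lambda\binom nj\right\rfloor t^j(1-t)^{n-j}.
\]
On $[0,1]$ we have $|p_n(t)-\lambda|\le\sum_jt^j(1-t)^{n-j}$. This bound is at
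most $1$, and it tends to $0$ for $0<t<1$. By the spectral theorem
$p_n(A)x\to\lambda x$, while $p_n(A)x\in\Gamma=X$ for $x\in X$. So $X$ is a closed
linear subspace, and $X=V=H$. Finally, $N$ is skew-adjoint and $N^2=-A(I-A)$ is
injective, so the range of $N$ is dense.
\end{proof}

\begin{definition}
A \emph{Gaussian line} is a metric measure space consisting of $\bR$, the metric
$\theta(|s-t|^2)$ and a nondegenerate normal distribution.
\end{definition}

Gaussian lines exist only if $\theta(|s-t|^2)$ is a metric, and we agree that
there are none when $e=0$. For the $\ell^p$ rule with $p<\infty$ the function in
question is $|s-t|^{2/p}$, so they exist exactly when $2\le p<\infty$.

The next proof is a form of the Darmois--Skitovich argument \cite{KLR}; see
\cite{GT} for a related uniqueness theorem in Euclidean space. Multiplying $\mu$
by $\exp(-\|x\|^2)$ preserves the independence in both splittings and removes the
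need for moment assumptions.

\begin{proposition}\label{P:Gaussian}
The two factors of $f$ and the two factors of $g$ are all equal to one element
$\cG$ of $\bM$. If $\cG\ne\cE$, then $\cG$ has a Gaussian line as a factor, and it
is a finite or countable product of Gaussian lines.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:Hilbert}, $X$ is a separable Hilbert space $H$ with
$r(x,y)=\theta(\|x-y\|^2)$. Let $\nu$ be the probability measure proportional to
$\exp(-\|x\|^2)\,\mu(dx)$, and put
\[
\psi(v):=\log\int_H\exp(\beta(v,x))\,\nu(dx),\qquad v\in H.
\]
All exponential moments of $\|x\|$ under $\nu$ are finite. Hence $\psi$ is smooth,
and its derivatives are bounded symmetric multilinear forms. Since $\nu$ is a
product measure for both splittings,
\[
\psi(v)=\psi(Pv)+\psi(\bar Pv)=\psi(Qv)+\psi(\bar Qv).
\]
Thus $\psi''(v)[Pa,\bar Pb]=0$, which gives
$\psi''(v)[Pa,b]=\psi''(v)[a,Pb]$, and similarly for $Q$. Differentiating once
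more, we see that $P$ and $Q$ can be moved between any two arguments of the
trilinear form $\tau:=\psi'''(v)$. Therefore
\[
\begin{split}
\tau(PQa,b,d)&=\tau(Qa,Pb,d)=\tau(a,Pb,Qd)\\
&=\tau(Pa,b,Qd)=\tau(QPa,b,d).
\end{split}
\]
So $\tau(Na,b,d)=0$, and $\tau=0$ because $N$ has dense range. It follows that
$\psi$ is quadratic and $\nu$ is Gaussian.

The covariance operator $\psi''(0)$ of $\nu$ is of trace class, commutes with $P$
and $Q$, and is injective because $\nu$ has full support. Hence $H$ is the
orthogonal sum of its eigenspaces $H_j$, which are finite-dimensional and
invariant under $P$ and $Q$. Under $\nu$ the components in the $H_j$ are
independent, with isotropic normal laws $\nu_j$. The measure $\mu$ is
proportional to $\exp(\|x\|^2)\,\nu(dx)$, so these components are also independent
under $\mu$, with laws proportional to $\exp(\|x\|^2)\,\nu_j(dx)$. A measure of the
latter form that has finite mass is again an isotropic normal law. Let
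$\sigma_j^2$ be its variance in each direction.

By general position, each of $PH_j$ and $\bar PH_j$ meets each of $QH_j$ and
$\bar QH_j$ only in $0$. This forces all four subspaces to have dimension
$\frac12\dim H_j$. Each of the four factors therefore has an orthonormal basis in
which the coordinates are independent and normal, the variance $\sigma_j^2$
occurring $\frac12\dim H_j$ times for each $j$. The law of the distance matrix
depends only on this list of variances, so the four factors are equal. The
coordinates exhibit each of them as a product of Gaussian lines, and any one
coordinate splits off.
\end{proof}

\section{Arithmetic properties}
\label{S:arithmetic}

We return to an arbitrary product rule.

\begin{theorem}\label{T:refine}
Suppose that the rule is strict or that $\cX$ is connected. Let $f$ and $g$ be
splittings of $\cX$ with factors $(\cY,\cZ)$ and $(\cY',\cZ')$. Then there are
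spaces $\cX_{ij}$ and $\cG$ such that
\begin{align*}
\cY&=\cX_{11}\boxplus\cX_{10}\boxplus\cG,&
\cZ&=\cX_{01}\boxplus\cX_{00}\boxplus\cG,\\
\cY'&=\cX_{11}\boxplus\cX_{01}\boxplus\cG,&
\cZ'&=\cX_{10}\boxplus\cX_{00}\boxplus\cG.
\end{align*}
Either $\cG=\cE$ and the splittings commute, or $\cG$ is a product of Gaussian
lines and has a Gaussian line as a factor.
\end{theorem}

\begin{proof}
If $e=0$, use Proposition~\ref{P:ezero}. If $e>0$, then $\cX$ is chained, and we
apply Corollary~\ref{C:five} and then Proposition~\ref{P:Gaussian} to $\cX_*$. If
$\cG=\cE$, then $\cX_*=\cE$, and the description in Corollary~\ref{C:five} shows
that $f$ and $g$ commute.
\end{proof}

By absorbing $\cG$ into $\cX_{11}$ and $\cX_{00}$, we obtain the \emph{refinement
property}: under the same hypothesis, if
$\cX=\cY\boxplus\cZ=\cY'\boxplus\cZ'$, then
\begin{equation}\label{E:refine}
\begin{aligned}
\cY&=\cS_{11}\boxplus\cS_{10},&\qquad \cZ&=\cS_{01}\boxplus\cS_{00},\\
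\cY'&=\cS_{11}\boxplus\cS_{01},&\qquad \cZ'&=\cS_{10}\boxplus\cS_{00}
\end{aligned}
\end{equation}
for some $\cS_{ij}\in\bM$.

For an irreducible $\cY$, let $m_\cY(\cX)$ be the largest $n$ for which the
$n$-fold product $\cY^{\boxplus n}$ is a factor of $\cX$, with
$\cY^{\boxplus0}:=\cE$. It is finite by Lemma~\ref{L:order}(d).

\begin{theorem}\label{T:main}
Let $\oplus$ be any product rule.
\begin{itemize}
\item[a)] Every $\cX\in\bM\setminus\{\cE\}$ is the product of a finite or
infinite sequence of irreducible spaces, in which each space occurs only finitely
often.
\item[b)] If the rule is strict, or if $\cX$ is connected, then this sequence is
unique up to order. Each irreducible $\cY$ occurs in it exactly $m_\cY(\cX)$
times.
\item[c)] If the rule is not strict, then there is a six-point space with two
different factorizations into irreducible spaces.
\end{itemize}
\end{theorem}

\begin{proof}
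(a) This is Proposition~\ref{P:exist}, together with
Lemma~\ref{L:order}(d) and~(e).

(b) Factors of a connected space are connected, so the refinement property holds
for every factor of $\cX$. Fix an irreducible $\cY$. Suppose that
$\cY^{\boxplus n}=\cS\boxplus\cT$ is a factor of $\cX$. Applying
\eqref{E:refine} to $\cY\boxplus\cY^{\boxplus(n-1)}=\cS\boxplus\cT$ and using
induction on $n$, we find that $\cS=\cY^{\boxplus j}$ and
$\cT=\cY^{\boxplus(n-j)}$ for some $j$.

Now let $\cZ'\boxplus\cZ''$ be a factor of $\cX$. If
$\cY^{\boxplus n}\le\cZ'\boxplus\cZ''$, then \eqref{E:refine} gives
$\cY^{\boxplus n}=\cS\boxplus\cT$ with $\cS\le\cZ'$ and $\cT\le\cZ''$. Hence
$n\le m_\cY(\cZ')+m_\cY(\cZ'')$. Together with the obvious opposite inequality,
this yields
\begin{equation}\label{E:mult}
m_\cY(\cZ'\boxplus\cZ'')=m_\cY(\cZ')+m_\cY(\cZ'').
\end{equation}

Let $\cX$ be the product of irreducible spaces $\cX_k$. If there are finitely many
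of them, then \eqref{E:mult} shows that $m_\cY(\cX)=\#\{k:\cX_k=\cY\}$. Otherwise,
by Lemma~\ref{L:order}(e),
$\cX=\cX_1\boxplus\cdots\boxplus\cX_n\boxplus\cT_n$ with $\cT_n\to\cE$. For large
$n$ we have $R(\cT_n)<R(\cY)$, and so $m_\cY(\cT_n)=0$. Then \eqref{E:mult} gives
$m_\cY(\cX)=\#\{k\le n:\cX_k=\cY\}$ for all large $n$, as required.

(c) Let $a>0$ be an idempotent. Write $[w_1,\ldots,w_n]$ for the $n$-point space in
which all nonzero distances equal $a$ and the masses are proportional to the
$w_i$. In a product of such spaces all nonzero distances are again $a$, so
\[
[1,2]\boxplus[1,4,16]=[1,2,4,8,16,32]=[1,8]\boxplus[1,2,4].
\]
Spaces with two or three points are irreducible, and $[1,2]\ne[1,8]$.
\end{proof}

The example in (c) rests on the identity
$(1+t)(1+t^2+t^4)=(1+t^3)(1+t+t^2)$, which was used for disconnected ordered sets
in \cite{NH}. The next result is immediate from Theorem~\ref{T:main} and
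\eqref{E:mult}.

\begin{corollary}
For the $\ell^p$ product with $1\le p<\infty$, every metric measure space factors
uniquely. Moreover, irreducible spaces are prime: if $\cY$ is irreducible and
$\cY\le\cZ'\boxplus\cZ''$, then $\cY\le\cZ'$ or $\cY\le\cZ''$. For $p=\infty$ both
statements fail in $\bM$, and both hold for connected spaces.
\end{corollary}

Apart from Gaussian lines, the irreducible factors are also unique as coordinates
on $X$, as they are in de Rham's theorem.

\begin{corollary}
Suppose that the rule is strict or that $\cX$ is connected. Let $f$ be a splitting
whose first factor $\cY$ is irreducible and is not a Gaussian line. Then $f$
commutes with every splitting $g$. If the first factor $\cY'$ of $g$ is also
irreducible, then either $f=g$, or $f$ and $g$ are the splittings given by the first
two coordinates of an identification $\cX=\cY\boxplus\cY'\boxplus\cT$.
\end{corollary}

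\begin{proof}
In Theorem~\ref{T:refine}, $\cY$ has no Gaussian line as a factor, so $\cG=\cE$ and
the splittings commute. Suppose that $\cY'$ is irreducible too. In the common
refinement, either $\cX_{11}\ne\cE$, in which case $\cX_{10}=\cX_{01}=\cE$ and
$f=g$, or else $\cX_{11}=\cE$, which is the second alternative.
\end{proof}

\begin{remark}
The measure enters Sections~\ref{S:splittings}--\ref{S:gaussian} only through
(S3), Step 5 of Proposition~\ref{P:meet}, and Proposition~\ref{P:Gaussian}. The
rest of those sections applies to complete metric spaces without a measure. In
particular, for $1\le p<\infty$, any two $\ell^p$ decompositions of a complete
metric space have a common refinement unless the space has
$(\bR,|s-t|^{2/p})$ as a factor. For complete spaces this extends
\cite[Theorem~E]{Lyt} to the range $p>2$.
\end{remark}

\begin{remark}
When $0<e<\infty$, the proof of Theorem~\ref{T:main}(b) uses only that $\cX$ is
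chained. For a rule that is not strict, we do not determine exactly which
disconnected spaces factor uniquely.
\end{remark}

\section{Products of partially ordered sets}
\label{S:posets}

We prove here the theorem of Hashimoto \cite{Has} in the form that was used in
Proposition~\ref{P:ezero}. A representation of a partially ordered set as a direct
product of two others determines a map $f((y,z),(y',z'))=(y,z')$, as in
Section~\ref{S:splittings}.

\begin{lemma}\label{L:Hashimoto}
Let $\Lambda$ be a partially ordered set whose comparability graph is connected.
The maps $f$ and $g$ determined by any two representations of $\Lambda$ as a direct
product satisfy \eqref{E:commute}.
\end{lemma}

\begin{proof}
Let $\pi$ be the first $f$-coordinate. We show that $\pi a=\pi a'$ implies
\begin{equation}\label{E:poset}
\pi g(a,b)=\pi g(a',b)\qquad\text{for all }b\in\Lambda.
\end{equation}
The same statement for $\bar g$ and for the second $f$-coordinate then shows that
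$g$ acts coordinatewise, which is \eqref{E:commute}.

The second factor of $f$ is connected, so we may assume that $a\le a'$. For $b=a$,
the equality in \eqref{E:poset} follows from $a\le g(a',a)\le a'$. Now let
$b\le b'$. The elements $g(a',b)$ and $g(a,b')$ have meet $g(a,b)$ and join
$g(a',b')$, and $\pi$ preserves all meets and joins that exist. Hence each of the
equalities $\pi g(a,b)=\pi g(a',b)$ and $\pi g(a,b')=\pi g(a',b')$ is equivalent to
$\pi g(a',b)\le\pi g(a,b')$. So the equality in \eqref{E:poset} holds for $b$ if
and only if it holds for $b'$. By connectedness it holds for all $b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJT} C.~C. Chang, B.~J\'onsson and A.~Tarski, \emph{Refinement
properties for relational structures}, Fund. Math. \textbf{55} (1964), 249--281.

\bibitem{dR} G.~de Rham, \emph{Sur la r\'eductibilit\'e d'un espace de Riemann},
Comment. Math. Helv. \textbf{26} (1952), 328--344.

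\bibitem{DI} W.~D\"orfler and W.~Imrich, \emph{\"Uber das starke Produkt von
endlichen Graphen}, \"Osterreich. Akad. Wiss. Math.-Natur. Kl. S.-B. II
\textbf{178} (1970), 247--262.

\bibitem{EM} S.~N. Evans and I.~Molchanov, \emph{The semigroup of metric measure
spaces and its infinitely divisible probability measures}, Trans. Amer. Math.
Soc. \textbf{369} (2017), 1797--1834; arXiv:1401.7052.

\bibitem{FA} C.~Fanning and M.~Aktas, \emph{Square metric spaces},
arXiv:2606.08821.

\bibitem{FL} T.~Foertsch and A.~Lytchak, \emph{The de Rham decomposition theorem
for metric spaces}, Geom. Funct. Anal. \textbf{18} (2008), 120--143.

\bibitem{FLS} T.~Foertsch, A.~Lytchak and E.~Soultanis, \emph{Hilbert space
factor of metric spaces}, arXiv:2503.00864.

\bibitem{GPW} A.~Greven, P.~Pfaffelhuber and A.~Winter, \emph{Convergence in
distribution of random metric measure spaces ($\Lambda$-coalescent measure
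trees)}, Probab. Theory Related Fields \textbf{145} (2009), 285--322.

\bibitem{Gro} M.~Gromov, \emph{Metric structures for Riemannian and
non-Riemannian spaces}, Birkh\"auser, Boston, 1999.

\bibitem{GT} H.~W. Gutch and F.~J. Theis, \emph{Uniqueness of linear
factorizations into independent subspaces}, J. Multivariate Anal. \textbf{112}
(2012), 48--62.

\bibitem{Hal} P.~R. Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc.
\textbf{144} (1969), 381--389.

\bibitem{Has} J.~Hashimoto, \emph{On direct product decomposition of partially
ordered sets}, Ann. of Math. (2) \textbf{54} (1951), 315--318.

\bibitem{Ish} Y.~Ishiki, \emph{Cancellation and uniqueness of finite roots for
products of compact metric spaces}, arXiv:2612.05613.

\bibitem{KLR} A.~M. Kagan, Yu.~V. Linnik and C.~R. Rao, \emph{Characterization
problems in mathematical statistics}, Wiley, New York, 1973.

\bibitem{Kaz} D.~Kazukawa, \emph{Concentration of product spaces},
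arXiv:1909.11910.

\bibitem{KMP} E.~P. Klement, R.~Mesiar and E.~Pap, \emph{Triangular norms},
Kluwer, Dordrecht, 2000.

\bibitem{Lin} C.-H. Ling, \emph{Representation of associative functions}, Publ.
Math. Debrecen \textbf{12} (1965), 189--212.

\bibitem{Lyt} A.~Lytchak, \emph{A question of Ulam and a theorem of de Rham},
arXiv:2610.00200.

\bibitem{McK} R.~McKenzie, \emph{Cardinal multiplication of structures with a
reflexive relation}, Fund. Math. \textbf{70} (1971), 59--101.

\bibitem{MS} P.~S. Mostert and A.~L. Shields, \emph{On the structure of
semigroups on a compact manifold with boundary}, Ann. of Math. (2) \textbf{65}
(1957), 117--143.

\bibitem{NH} T.~Nakayama and J.~Hashimoto, \emph{On a problem of G. Birkhoff},
Proc. Amer. Math. Soc. \textbf{1} (1950), 141--142.

\bibitem{Sab} G.~Sabidussi, \emph{Graph multiplication}, Math. Z. \textbf{72}
(1960), 446--457.

\bibitem{Sch} I.~J. Schoenberg, \emph{Metric spaces and positive definite
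functions}, Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem{Tar} C.~Tardif, \emph{Prefibers and the Cartesian product of metric
spaces}, Discrete Math. \textbf{109} (1992), 283--288.

\bibitem{vN} J.~von Neumann, \emph{Functional operators II: The geometry of
orthogonal spaces}, Princeton University Press, Princeton, 1950.

\end{thebibliography}

\end{document}
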